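\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Sharp divergence theorems]{Sharp divergence theorems for normal forms of infinite type hypersurfaces in $\C^2$}
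\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ebenfelt, Kossovskiy and Lamel constructed a normal form for non-resonant real-analytic hypersurfaces of $m$-infinite type in $\C^2$. It is convergent for $m=1$ and formal for $m\geq2$. We prove that it has Gevrey order $1/(m-1)$, and that all but $7(m-1)$ of its scalar normalization conditions can be achieved by a biholomorphism. Both numbers are optimal for a generic hypersurface. We also determine the two optimal numbers without the non-resonance assumption, in terms of an explicit linear differential system.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Overview}
Poincar\'e \cite{Po} asked for a classification of germs of real-analytic hypersurfaces in $\C^2$ up to biholomorphisms. At Levi-nondegenerate points, Moser's answer \cite{CM} is to choose coordinates in which three coefficient functions $h_{22},h_{23},h_{33}$ of the defining equation vanish. Ebenfelt, Kossovskiy and Lamel \cite{EKL} carried this construction over to infinite type points. The coordinates are then governed by singular differential equations, and in most cases they are obtained only as formal series or as smooth CR functions.

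This leaves two questions. How fast do the series diverge? How many of the normalization conditions must be given up in order to have holomorphic coordinates? The model case is Euler's equation $t^2y'=y+g(t)$. The coefficients of its formal solution generically grow like $j!$, and the solution becomes convergent after a suitable change of one Taylor coefficient of $g$. In this paper we answer both questions for hypersurfaces.

\subsection{Historical background}
The Levi-nondegenerate case was settled by Cartan \cite{Ca} and by Chern and Moser \cite{CM}. At finite type points, Kol\'a\v r constructed a formal normal form \cite{Ko1} and showed that it can diverge \cite{Ko2}.

At infinite type points the basic invariant is the order $m\geq1$ to which the Levi form vanishes on the complex curve contained in the hypersurface. For $m=1$, formal equivalences converge by Juhlin--Lamel \cite{JL}. A formal normal form in this case is due to Ebenfelt--Lamel--Zaitsev \cite{ELZ}, and its convergence for non-resonant hypersurfaces is \cite[Theorem 1]{EKL}. For $m\geq2$, Kossovskiy and Shafikov \cite{KS1} found hypersurfaces which are equivalent formally but not holomorphically. Kossovskiy, Lamel and Stolovitch \cite{KLS} proved that formal equivalences of analytic hypersurfaces are multisummable, and remarked that generically one can take the Gevrey order $1/(m-1)$ for them.

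The closest earlier results are \cite[Theorems 2 and 3]{EKL}. For non-resonant hypersurfaces with $m\geq2$ they give a formal normal form and, through multisummability with levels that are not computed, a smooth realization of it. Convergence is proved under a Fuchsian type condition in \cite[Section 8]{EKL}; see also \cite{EKL2}. Divergence in general is asserted in \cite{EKL} with reference to \cite{KS1}. We shall see that it does occur, even though generically every formal equivalence between analytic hypersurfaces converges.

\subsection{Main results}
At a point of generic $m$-infinite type, a real-analytic hypersurface can be written in the \emph{admissible} form (see \cite{KS2,EKL})
\begin{equation}\label{adm}
M_h:\quad v=\tfrac12u^mh(z,\bar z,u),\qquad h=\pm z\bar z+\sum_{k,l\geq2}h_{kl}(u)z^k\bar z^l,\qquad w=u+iv .
\end{equation}
Complex conjugation of $\C^2$ reverses the sign, so we take it to be $+$. We also allow formal $h$. Put
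\[
c_h=(h_{22},\re h_{32},\im h_{32},h_{33})\in\R[[u]]^4 .
\]
A \emph{term} of such a vector is a nonzero Taylor coefficient of one of its four components.

A formal equivalence $H=(H^1,H^2)\colon M_{h^*}\to M_h$ of admissible hypersurfaces is \emph{normalized} if $H^1_z(0)=H^2_w(0)=1$. Every equivalence is a normalized one composed with a dilation \cite[Lemma 3.1]{EKL}. We say that $H$ has \emph{order} $\geq K$ if $H^1=z+O(w^K)$ and $H^2=w+O(w^{K+1})$. For $m\geq2$, let $\tau(H)\in\R$ be the coefficient of $w^m$ in $H^2(0,w)$.

A series $\sum a_{\alpha j}X^\alpha t^j$ has \emph{Gevrey order} $s$ if $|a_{\alpha j}|\leq C^{1+|\alpha|+j}j!^s$ for some $C$. The distinguished variable $t$ is $w$ for maps and $u$ for defining functions. Order $0$ means convergence.

Given $h^0$, let $\cH_N(h^0)$ consist of the convergent admissible $h$ whose coefficients $h_{klj}$ of $z^k\bar z^lu^j$ agree with those of $h^0$ for $k,l,j<N$. Those with $\sum|h_{klj}|\delta^{k+l+j}<\infty$ form an affine Banach space $\cH_{N,\delta}$. A property holds for \emph{generic} $h\in\cH_N(h^0)$ if, for every $\delta>0$, it holds outside a meagre subset of $\cH_{N,\delta}$.

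For $m\geq2$, the normal form of \cite{EKL} is defined by the real scalar conditions
\begin{equation}\label{NF}
c_{h^*}\text{ has no nonconstant terms, except possibly that of }u^{m-1}\text{ in }h^*_{33}.
\end{equation}
Non-resonance is a nonempty Zariski open condition on the $7$-jet of $h(z,\bar z,0)$, recalled in Section 7.1. By \cite[Theorem 2]{EKL}, for non-resonant $h$ and every $\tau\in\R$ there is a unique normalized formal map $\widehat H_\tau\colon M_{h^*}\to M_h$ with \eqref{NF} and $\tau(\widehat H_\tau)=\tau$.

\begin{theorem}\label{T1}
Let $m\geq2$, and let $h$ be convergent and non-resonant.
\begin{enumerate}
\item[(i)] The map $\widehat H_\tau$ and the normal form have Gevrey order $1/(m-1)$.
\item[(ii)] There is a biholomorphism $H\colon M_{h^*}\to M_h$, agreeing with $\widehat H_\tau$ to any prescribed order, such that $h^*$ violates at most $7(m-1)$ of the conditions \eqref{NF}.
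\item[(iii)] Both numbers are optimal. Let $h^0$ be any non-resonant normal form, $N$ a sufficiently large even integer, and $h\in\cH_N(h^0)$ generic. Then neither $\widehat H_0$ nor the corresponding normal form has a Gevrey order less than $1/(m-1)$. For every normalized biholomorphism $H\colon M_{h^*}\to M_h$, the function $h^*$ violates at least $7(m-1)$ conditions if $\tau(H)=0$, and at least $7(m-1)-1$ conditions in any case.
\end{enumerate}
\end{theorem}

We now drop the non-resonance assumption. In Section 3 we attach to every admissible $h^0$ an explicit system $\cL_{h^0}$ of eight linear ODEs, built from $h^0_{22},h^0_{23},h^0_{33},h^0_{24},h^0_{34}$. Let $\iota$ be its irregularity, that is, the sum of its slopes. Let $s$ be the reciprocal of its least positive slope, with $s=0$ if $\iota=0$. One always has $0\leq\iota\leq7(m-1)$.

\begin{theorem}\label{T2}
Let $m\geq1$ and let $h^0$ be any admissible series, formal or convergent. Let $K$ be sufficiently large, $N=2K$, and let $c^0$ be the Taylor polynomial of $c_{h^0}$ of degree $N-1$. Let $h\in\cH_N(h^0)$.
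\begin{enumerate}
\item[(i)] There is a unique formal map $\widehat H\colon M_{\widehat h}\to M_h$ of order $\geq K$ with $c_{\widehat h}=c^0$. Both $\widehat H$ and $\widehat h$ have Gevrey order $s$.
\item[(ii)] There is a biholomorphism $H\colon M_{h^*}\to M_h$ of order $\geq K$ such that $c_{h^*}-c^0$ has at most $\iota$ terms, all of degree $\geq N$.
\item[(iii)] If $\iota>0$ and $h$ is generic, neither $\widehat H$ nor $\widehat h$ has a Gevrey order less than $s$. The same holds for some polynomial $h$.
\item[(iv)] If $h$ is generic, $c_{h^*}-c^0$ has at least $\iota$ terms for every biholomorphism $M_{h^*}\to M_h$ of order $\geq K$.
\end{enumerate}
\end{theorem}

Thus the normalization converges for all $h\in\cH_N(h^0)$ if and only if $\cL_{h^0}$ has a regular singularity. Here is an explicit sufficient condition. It is void for $m=1$, is weaker than the Fuchsian type condition of \cite[Definition 8.1]{EKL}, and allows resonances.

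\begin{corollary}\label{Fuchs}
Suppose that $c_{h^0}$ is a polynomial and that
\begin{gather*}
\ord h^0_{22}\geq m-1,\qquad \ord h^0_{33}\geq2(m-1),\qquad \ord h^0_{24}\geq2(m-1),\\
2\ord h^0_{23}\geq3(m-1),\qquad \ord h^0_{23}+\ord h^0_{34}\geq4(m-1).
\end{gather*}
Then every normalized formal map $M_{h^0}\to M_h$ with convergent $h$ is convergent.
\end{corollary}

The total number of terms can be bounded in terms of $m$ alone.

\begin{theorem}\label{T3}
Every real-analytic hypersurface of generic $m$-infinite type, resonant or not, has holomorphic admissible coordinates in which $h_{22},h_{23},h_{33}$ are polynomials with at most $119(m-1)+8$ nonconstant real terms altogether.
\end{theorem}

Linear growth in $m$ is necessary by Theorem \ref{T1}(iii), since a dilation can at most halve the number of terms. Finally, for most hypersurfaces the divergence disappears if other coefficients are normalized.

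\begin{theorem}\label{T4}
Let $m\geq1$. There is a nonempty real Zariski open set of $9$-jets of $h(z,\bar z,0)$ with the following property. For every convergent $h$ with such a jet there is a normalized formal map $M_{h^*}\to M_h$, unique once $\tau\in\R$ is prescribed (no parameter if $m=1$), such that
\begin{equation}\label{Hankel}
h^*_{24}=\mathrm{const}\cdot\omega^2,\qquad h^*_{24}h^*_{26}-(h^*_{25})^2=\mathrm{const}\cdot\omega^5 .
\end{equation}
Here $\omega=1$ if $m=1$, and $\omega=1+\varkappa u^{m-1}$ for some $\varkappa\in\R$ if $m\geq2$. This map converges. So does every formal equivalence between $M_h$ and another real-analytic hypersurface.
\end{theorem}

For non-resonant hypersurfaces in this set, the formal normal form of \cite{EKL} therefore solves the biholomorphic equivalence problem, and not only the smooth one.

\subsection{Principal method}
We follow the strategy of \cite{KS1,KLS,EKL} and reduce the normalization to singular ODEs along a curve. In Section 3 we derive a real form of these equations in which $c_{h^*}$ is a free parameter. Section 4 contains the linear estimates. The Gevrey bound there is of Maillet--Malgrange type \cite{Ma2}. In Section 5 we select the $\iota$ additional monomials by Auerbach's maximal determinant argument. The linearized problem on a disc of radius $\eps$ can then be solved with a loss of only a fixed power of $\eps$. Optimality is proved in Section 6, using Ramis' theorem, the Sard--Smale theorem, and the method of holomorphic families of Ilyashenko and P\'erez-Marco (see \cite{PM}). Theorems \ref{T1} and \ref{T3} are deduced in Section 7. Theorem \ref{T4} rests on the classical invariants of Tresse \cite{Tr} and Cartan \cite{Ca}, and is proved in Section 8.

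\subsection{Concluding remark}
The constant $119$ is crude. We do not know whether $7m+O(1)$ terms suffice for all resonant hypersurfaces. The positions of the additional terms in Theorems \ref{T1}(ii) and \ref{T2}(ii) depend on the hypersurface, and no uniqueness is claimed for them. Exceptional infinite type points are not treated.

\section{Preliminaries}

\subsection{A parametrization of admissible hypersurfaces}
Let $D=\frac12t^m\partial_t$, and let $\phi^W$ be the flow of $D$ at complex time $W$. For real $t,V$ put $u+iv=\phi^{iV}(t)$. Then
\[
u=t(1+O(V^2)),\qquad 2v/u^m=V+\tfrac{m(m+1)}{24}t^{2m-2}V^3+O(V^5).
\]
Hence $M_h$ is parametrized by $w=\phi^{iF(z,\bar z,t)}(t)$ for a unique real series $F=z\bar z+\sum_{k,l\geq2}F_{kl}(t)z^k\bar z^l$. Every such $F$ occurs, and
\begin{equation}\label{hF}
h(z,\bar z,t)\equiv F(z,\bar z,t)+\tfrac{m(m+1)}{24}t^{2m-2}z^3\bar z^3\pmod{z^4\bar z^4}.
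\end{equation}
For real $x$, the pullback of the equation of $M_h$ by $(z,W)\mapsto(z,\phi^W(x))$ is, up to $x^m$ and a unit,
\begin{equation}\label{r}
r(z,W,\bar z,\bar W;x)=\im W-F\bigl(z,\bar z,\phi^{\re W}(x)\bigr).
\end{equation}
The hypersurfaces $r=0$ are Levi-nondegenerate and depend analytically on $x$, also at $x=0$.

\subsection{Spaces of series}
A series of Gevrey order $s$ is a holomorphic germ in $X$ with values in the Banach algebra defined by the norm $\sum|a_j|\delta^j/j!^s$, for small $\delta$. The class is therefore stable under analytic operations and under the implicit function theorem in $X$. It is also stable under differentiation, division by $t$, and substitution of $t\cdot\text{unit}$ for $t$.

Put $\cV_k=t^k\R[[t]]^8$ and $\|\sum a_jt^j\|=\sum|a_j|\eps^j$. For a subspace $X\subset\cV_1$ containing some $\cV_k$, let $X_\eps$ and $X'_\eps$ be the Banach spaces of $Y\in X$ with $\|Y\|<\infty$ and with $\|t\partial_tY\|<\infty$, respectively. We consider operators
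\[
\cL=\Delta-\mathcal A(t),\qquad\Delta=\diag(D,\dots,D,t\partial_t),
\]
where $D$ occurs seven times. The inclusion $\cV'_{k,\eps}\subset\cV_{k,\eps}$ is compact. So, for convergent $\mathcal A$, small $\eps$ and $k\geq1$,
\begin{equation}\label{index}
\cL\colon\cV'_{k,\eps}\to\cV_{k,\eps}\ \text{ is Fredholm of index }-7(m-1),
\end{equation}
because this is true for $\Delta$.

\subsection{Linear systems with an irregular singularity}
We use two classical results. By the Hukuhara--Turrittin theorem \cite[Chapter 3]{PS}, a substitution $t=\zeta^q$, $Y=\widehat PZ$, with $\widehat P\in GL_8(\C((\zeta)))$, turns $\cL Y=0$ into
\begin{equation}\label{Tur}
\zeta\partial_\zeta Z=(\zeta\partial_\zeta\Lambda+\Omega_0)Z .
\end{equation}
Here $\Omega_0$ is a constant matrix, and $\Lambda=\diag(\Lambda_i)$, where the $\Lambda_i$ are polynomials in $1/\zeta$ without constant term. The \emph{slopes} are the numbers $\deg\Lambda_i/q$, with slope $0$ if $\Lambda_i=0$. They are unchanged by perturbations of $\mathcal A$ of sufficiently high order. They define $\iota$ and $s$ as in the Introduction.

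Let $\mathcal A$ be convergent. By Malgrange \cite{Ma1}, $\cL$ acts surjectively on $\C[[t]]^8/\C\{t\}^8$, with a kernel of dimension $\iota$. By Ramis \cite{Ra}, the elements of Gevrey order $s'>0$ in this kernel form a subspace whose dimension is the sum of the slopes $\geq1/s'$. (See also \cite{LP}; a cyclic vector reduces systems to scalar operators.) In particular:
\begin{equation}\label{Ramis}
\text{if $\iota>0$, there is a series $Y$ of no Gevrey order $<s$ with $\cL Y$ convergent.}
\end{equation}
For real $\cL$ we can take $Y$ real, by passing to its real or imaginary part.

\section{Reduction to a singular system of ODEs}

\subsection{The system for the Cauchy data}
Let $h$ be convergent and let $H\colon M_{h^*}\to M_h$ be normalized. By \cite[Lemma 3.1]{EKL}, $H^2$ is congruent modulo $w^{m+1}$ to a real polynomial in $w$. We can therefore write, uniquely,
\begin{equation}\label{H}
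H(z,w)=\bigl(f(z,w),\ \phi^{g(z,w)}(x(w))\bigr),
\end{equation}
where $x(t)$ is real, $g(z,0)=0$ and $g(0,t)$ is purely imaginary. Put
\[
p=f(0,t),\qquad\lambda=e^{\sigma+i\theta}=f_z(0,t),\qquad x=t(1+\beta),\qquad\rho=\frac{2Dx}{x^m}=\frac{1+\beta+t\partial_t\beta}{(1+\beta)^m}.
\]
We call $y=(p,\theta,\beta)\in t\R[[t]]^4$ the \emph{Cauchy data} of $H$, counting a complex series as two real ones. We also put
\[
Y=(p,p_1,\theta,\sigma,\sigma_1,\beta)\in\cV_1,\qquad p_1=Dp,\quad\sigma_1=D\sigma .
\]

\begin{proposition}\label{red}
Every $y\in t\R[[t]]^4$ is the Cauchy data of exactly one normalized map into $M_h$. There are real-analytic germs $\cR=e^{2\sigma}+O(|p|^2+|p_1|^2)$ and $\cU$, with $\partial_c\cU$ invertible, such that $Y\in\cV_1$ and $c\in c_h(0)+t\R[[t]]^4$ satisfy
\begin{equation}\label{sys}
\begin{gathered}
Dp=p_1,\qquad D\sigma=\sigma_1,\qquad D(p_1,\theta,\sigma_1)=\cU(t,Y,c),\\
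t\partial_t\beta=(1+\beta)^m\cR(x,p,p_1,\sigma)-1-\beta
\end{gathered}
\end{equation}
if and only if $Y$ comes from a normalized map $H\colon M_{h^*}\to M_h$ with $c_{h^*}=c$.

The map $H$ has order $\geq K$ if and only if $Y\in\cV_K$, or equivalently $y=O(t^K)$, and then $h^*\equiv h\pmod{u^K}$. It has a given Gevrey order if and only if $Y$ has, and then so has $h^*$.
\end{proposition}

\begin{proof}
For a map of the form \eqref{H} set
\[
H_t(z,W)=\Bigl(f(z,\phi^Wt),\ g(z,\phi^Wt)+\int_0^W\rho(\phi^{W'}t)\,dW'\Bigr),\qquad R=r(H_t,\overline{H_t};x(t)).
\]
Then $H(z,\phi^Wt)=(H_t^1,\phi^{H_t^2}(x(t)))$. The group law of the flow gives
\begin{equation}\label{cov}
(\partial_W+\partial_{\bar W})R=DR .
\end{equation}
Expand $R|_{W=iV}=\sum_jR_j(z,\bar z,t)V^j$. The preimage of $M_h$ is parametrized by the solution $F^*$ of
\begin{equation}\label{basic}
R_0+R_1F^*+R_2F^{*2}+R_3F^{*3}+\dots=0 .
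\end{equation}

\emph{Step I: admissibility.} The real series $F^*$ is admissible if and only if $F^*=z\bar z+O(\bar z^2)$. This means that $R_0=0$ and $\partial_{\bar z}R_0+zR_1=0$ for $\bar z=0$. The first equation at $z=0$ says that $H_t(0,0)$ is the point $Z=(p,iF(p,\bar p,x))$. Hence
\[
\gamma:=\partial_WH_t(0,0)=\bigl(Dp,\ \rho+iD[F(p,\bar p,x)]\bigr)
\]
is analytic in $\xi=(p,x)$ and real-linear in $(Dp,\rho)$.

Let $\mathbf v=(1,-r_z/r_W)$ and $\ell=-r_{Z\bar Z}(\mathbf v,\bar{\mathbf v})$ be the complex tangent vector and the Levi form at $Z$. They are analytic in $\xi$. Put $\nu=-2i\,r_{\bar Z}\cdot\bar\gamma$ at $Z$. This is real, because $\gamma$ is tangent to $r=0$. By \eqref{cov}, the two admissibility equations for $\mathbf H(z)=(f(z,t),g(z,t))$ read
\begin{equation}\label{two}
r(\mathbf H(z),\bar Z;x)=0,\qquad r_{\bar Z}(\mathbf H(z),\bar Z;x)\cdot(\bar\lambda\bar{\mathbf v}-2iz\bar\gamma)=0 .
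\end{equation}
For $p=Dp=0$ and $\lambda=\rho=1$ they reduce to $g=0$, $f=z$. So the implicit function theorem gives $\mathbf H$ as an analytic function of $(z,\xi,Dp,\rho,\lambda)$, with $\mathbf H(0)=Z$. Differentiating \eqref{two} at $z=0$, we see that this solution has $f_z(0,t)=\lambda$ if and only if
\begin{equation}\label{nu}
\nu=e^{2\sigma}\ell(\xi).
\end{equation}
Since $\ell=1+O(|p|^2)$ and $\nu=\rho+O(|p|^2+|Dp|^2)$, this can be written as $\rho=\cR(x,p,Dp,\sigma)$. This is the last equation of \eqref{sys}. It determines $\sigma$ from $y$, and the first assertion follows. Moreover, $\mathbf H$ is an analytic function of $z$ and $\eta=(\xi,Dp,\lambda)$.

\emph{Step II: the coefficients $F^*_{22},F^*_{32},F^*_{33}$.} Write $\sim$ for equality modulo analytic functions of $(\eta,D\eta)$, and $[\,\cdot\,]_{kl}$ for the coefficient of $z^k\bar z^l$. All coefficients of $R_0$, of $R_1$ and of $R_{W\bar W}|_{W=0}$ are $\sim0$. So is $\partial_VR_{W\bar W}$ at $z=W=0$, which involves only the $2$-jet of the curve $H_t(0,\cdot)$. By \eqref{cov}, at $W=0$,
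\[
2R_2=4R_{W\bar W}-D^2R_0,\qquad6R_3=4\partial_VR_{W\bar W}-D^2R_1 .
\]
We have $[R_0]_{k0}=0$ and $-[R_0]_{11}=[R_1]_{00}=\nu$. Therefore
\[
[R_2]_{00}\sim[R_2]_{10}\sim0,\qquad[R_2]_{11}\sim\tfrac12D^2\nu,\qquad[R_3]_{00}\sim-\tfrac16D^2\nu .
\]
Now \eqref{basic} and \eqref{nu} give $F^*_{22}\sim F^*_{32}\sim0$ and $F^*_{33}\sim-\frac23D^2\sigma$. By \eqref{hF}, $c_{h^*}$ is thus an analytic function of $t$, $Y$ and $D(p_1,\theta,\sigma_1)$. Its Jacobian in the last group of variables is invertible, as the linearization \eqref{lin} below shows. Solving for these variables gives $\cU$.

The statements on orders and Gevrey classes follow from \eqref{H}, \eqref{basic}, \eqref{two} and Section 2.2.
\end{proof}

We used only substitution, differentiation and the implicit function theorem. So all the objects above depend analytically on parameters in $h$, including $h\in\cH_{N,\delta}$ itself. Each of their Taylor coefficients depends on finite jets of $h$ and $y$ only. We write \eqref{sys} as $\cP(h,Y,c)=0$, where $\cP$ is $\Delta Y$ minus the right-hand side. The identity map gives $\cP(h,0,c_h)=0$.

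\subsection{The linearized system}
In this subsection a prime denotes $D$, and $p,\theta,\sigma,\beta$ denote first variations at the identity. Put $b=2t^{1-m}\beta$. By \eqref{r}, the variation of $F^*$ is
\[
\dot F=2\re(F_z\dot f)+F'\re\dot g-\im\dot g ,
\]
where $\dot f$ and $\dot g$ are evaluated at $w=\phi^{iF}(t)$, that is, expanded by $\sum_j(iF)^jD^j/j!$. Here $\dot g$ includes the variation $b$ coming from $x$. The coefficients of $z^k$ and $z^k\bar z$ in $\dot F$ vanish exactly when
\[
\dot g=b+2i\bar pz,\qquad\dot f=p+(\sigma+i\theta)z+2i\bar p'z^2-2\bar p\sum_kF_{k2}z^k,
\]
and $b'=2\sigma$, that is,
\begin{equation}\label{beta}
t\partial_t\beta=(m-1)\beta+2\sigma .
\end{equation}
Let $A,B,C,Q,S$ stand for $F_{22},F_{32},F_{33},F_{42},F_{43}$. Substitution gives
\begin{equation}\label{lin}
\begin{aligned}
\dot F_{22}&=-2\theta'+2A\sigma+6\re(Bp)+A'b,\\
\dot F_{32}&=-2\bar p''-2iA\bar p'+(3C-4A^2-iA')\bar p+4Qp+B(3\sigma+i\theta)+B'b,\\
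\dot F_{33}&=-\tfrac23\sigma''-6A\theta'+4C\sigma+2\im(B'p-Bp')+8\re\bigl((S-AB)p\bigr)+C'b,
\end{aligned}
\end{equation}
and, for $l\geq4$,
\begin{equation}\label{high}
\begin{aligned}
\dot F_{l2}={}&(l+1)F_{l+1,2}\,p+\bigl(l\sigma+(l-2)i\theta\bigr)F_{l2}+F_{l2}'b+2i(l-4)F_{l-1,2}\,\bar p'\\
&+\Bigl(3F_{l3}-iF_{l-1,2}'-(l+1)\sum_{j+k=l+1}F_{j2}F_{k2}\Bigr)\bar p .
\end{aligned}
\end{equation}
No poles occur, since $F_{kl}'b=\beta\,t\partial_tF_{kl}$.

We put $\cL_h=\partial_Y\cP$ and $\cB=\partial_c\cP$ at $(h,0,c_h)$. Thus $\cL_hY+\cB e=0$ is the system \eqref{beta}, \eqref{lin} with left-hand sides $e$ in \eqref{lin}, solved for the highest derivatives. This defines $\cL_h$ for formal $h$ as well.

\section{Estimates for the singular system}

\begin{lemma}\label{key}
Let $h^0$ be admissible. There is $a>0$ such that the following holds for all large $K$ and every real convergent operator $\cL=\Delta-\mathcal A(t)$ with $\cL=\cL_{h^0}+O(t^K)$.
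\begin{enumerate}
\item[(a)] $\cL$ maps $\cV_K$ bijectively onto $T:=\cL_{h^0}\cV_K+\cV_{2K}$. This space has codimension $7(m-1)-\iota$ in $\cV_K$.
\item[(b)] Let the components of a real-analytic germ $\cG(t,Y,\mu)$ lie in the ideal $(t^K,Y)^2$. For small $\mu$, the equation $\cL Y=\cG$ has a unique solution in $\cV_K$. It has Gevrey order $s$ as a series in $(\mu,t)$.
\item[(c)] $\|Y\|\leq\mathrm{const}\cdot\eps^{-a}\|\cL Y\|$ for $Y\in\cV'_{K,\eps}$ and small $\eps$, with a constant independent of $\eps$.
\end{enumerate}
\end{lemma}

\begin{proof}
Truncate $\widehat P$ in \eqref{Tur} at a high order. We obtain invertible rational matrices $P,\Pi$, independent of $K$ and $\cL$, such that
\[
\Pi\cL P=\zeta\partial_\zeta-\zeta\partial_\zeta\Lambda-\Omega(\zeta),
\]
with $\Omega$ holomorphic and $\Omega(0)=\Omega_0$. Let $n_0$ bound the pole orders of $P$, $P^{-1}$ and $\Pi$ at $0$. Put $k=qK-n_0-1$ and $Y=\zeta^kPZ$. Then $Y=O(t^K)$ implies $Z=O(\zeta)$, and $Z=O(\zeta^{2n_0+1})$ implies $Y=O(t^K)$. The equation $\cL Y=g$ becomes
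\begin{equation}\label{Z}
\cT Z=\Omega Z+\zeta^{-k}\Pi g,\qquad\cT=\diag(\cT_i),\quad\cT_i=\zeta\partial_\zeta+k-\zeta\partial_\zeta\Lambda_i .
\end{equation}
We take $K$ so large that $k>5n_0$ and $k$ is large compared with the norm of $\Omega_0$.

\emph{Formal solvability.} If $\Lambda_i=0$, then $\cT_i^{-1}$ divides the coefficient of $\zeta^j$ by $j+k$. If $\deg\Lambda_i=\kappa>0$, then
\begin{equation}\label{Ti}
\cT_i=\zeta^{-\kappa}\bigl(\alpha(\zeta)+\zeta^{\kappa+1}\partial_\zeta\bigr)
\end{equation}
with a polynomial $\alpha$, $\alpha(0)\neq0$, so $\cT_i^{-1}$ raises the order. Hence $1-\cT^{-1}\Omega$ is an order preserving bijection of $\C[[\zeta]]^8$.

For $g\in\cV_{2K}$, and also for $g=\cG(\zeta^q,\zeta^kPZ,\mu)$, the last term of \eqref{Z} is divisible by $\zeta^{k-3n_0}$. So \eqref{Z} has a unique solution $Z=O(\zeta)$, and it is $O(\zeta^{2n_0+1})$. By uniqueness, $Y$ is a real series in $t$. Thus $\cL$ is injective on $\cV_K$ and its image contains $\cV_{2K}$, so the image is $T$.

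By \eqref{index}, the cokernel of $\cL$ in $\cV_{K,\eps}$ has dimension $7(m-1)$. Polynomials are dense, so the restriction maps between these cokernels are onto, hence bijective. The cokernel on convergent germs therefore has the same dimension. Malgrange's theorem and the snake lemma give the codimension in (a).

\emph{The Gevrey bound.} Use the Banach algebra norm $\sum|Z_j|\delta^j/j!^{s/q}$. Since $\kappa s/q\geq1$, the operator $\zeta^{\kappa+1}\partial_\zeta$ has norm at most $\delta^\kappa$. By \eqref{Ti}, $\cT_i^{-1}$ has norm $O(\delta)$ if $\Lambda_i\neq0$. Otherwise its norm is at most $1/k$. So for small $\delta$ the map $Z\mapsto\cT^{-1}(\Omega Z+\zeta^{-k}\Pi\cG)$ is a contraction of a small ball, and it is holomorphic in $\mu$. Its fixed point has Gevrey order $s/q$ in $\zeta$. This proves (b).

\emph{The estimate on a disc.} Let $\delta=\eps^{1/q}$, and take suprema over $|\zeta|\leq\delta$. Suppose that $Z_i$ and $g_i=\cT_iZ_i$ are holomorphic, and that $Z_i$ is $C^1$ up to the boundary. We claim that
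\begin{equation}\label{sup}
\sup|Z_i|\leq\bigl(1/k+o(1)\bigr)\sup|g_i|\qquad(\delta\to0).
\end{equation}
Fix $\zeta$ with $|\zeta|=\delta$. If $\Lambda_i=0$, join $\zeta$ to $0$ by a radius. Otherwise, $\delta^\kappa\re\Lambda_i(\delta e^{i\varphi})$ converges in $C^2$ to a nonzero sinusoid. Starting from $\zeta$, follow the circle in a direction of increasing $\re\Lambda_i$ up to a local maximum, and then follow the radius to $0$. On this radius $\re\Lambda_i$ increases to $+\infty$. In both cases, integrating from $0$ along the path,
\[
Z_i(\zeta)=\int(\zeta'/\zeta)^k\,e^{\Lambda_i(\zeta)-\Lambda_i(\zeta')}g_i(\zeta')\,\frac{d\zeta'}{\zeta'} .
\]
The exponential has modulus at most $1$, so the radius contributes at most $k^{-1}\sup|g_i|$. On the arc, the exponential tends to $0$ uniformly outside any fixed angular neighborhood of $\zeta$. This proves \eqref{sup}.

From \eqref{Z} and \eqref{sup} we get $\sup|Y|\leq\mathrm{const}\cdot\delta^{-2n_0}\|g\|$, where $g=\cL Y$. The equation $\Delta Y=\mathcal AY+g$ and Cauchy's inequalities give, for every $n\geq1$,
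\[
\|t\partial_tY\|\leq C_1\eps^{1-m}(\|Y\|+\|g\|),\qquad\|Y\|\leq n\sup|Y|+n^{-1}\|t\partial_tY\| .
\]
Choosing $n=\lceil2C_1\eps^{1-m}\rceil$, we obtain (c) with $a=2n_0+m$.
\end{proof}

\begin{lemma}\label{span}
Take the derivatives of $\cP$ at any convergent $(h,Y,c)$. Then, for $k\geq1$ and small $\eps$,
\[
\cV_{k,\eps}=\partial_Y\cP(\cV'_{k,\eps})+\partial_c\cP(t^k\R[t]^4).
\]
\end{lemma}

\begin{proof}
The right-hand side contains a closed subspace of finite codimension, so it is closed. It suffices to show that it is dense. Prescribe a polynomial value in $\cV_k$ for the linearization of \eqref{sys}, and let the variations of $p,\theta,\beta$ be zero. The first, the last, the second and the third equation determine in turn the variations of $p_1$, $\sigma$, $\sigma_1$ and $c$, because $\partial_\sigma\cR$ and $\partial_c\cU$ are invertible. These variations are $O(t^k)$ and holomorphic in a fixed disc. Finally, approximate the variation of $c$ by its Taylor polynomials.
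\end{proof}

\section{Formal and convergent normalization}

Fix $h^0$, and let $K>\max(a,m,2)$ be as in Lemma \ref{key}. For $h\in\cH_N(h^0)$, the operators $\cL=\cL_h$ and $\cB$ are independent of $h$ modulo $t^N$, and $c^0-c_h=O(t^{2K})$. Taylor's formula at $(h,0,c_h)$ gives
\begin{equation}\label{Taylor}
\cP(h,Y,c^0+e)=\cL Y+\cB e-\cG(t,Y,e),\qquad\cG\in(t^K,Y,e)^2 .
\end{equation}
The first two equations of \eqref{sys} are linear, so the corresponding components of $\cG$ vanish.

\begin{proof}[Proof of Theorem \ref{T2}(i) and (ii)]
Part (i) follows from Lemma \ref{key}(b), applied to \eqref{Taylor} with $e=0$, and from Proposition \ref{red}.

For (ii), let $\eps$ be small. All constants below are independent of $\eps$. By \eqref{index} and Lemma \ref{key}(a), the quotient $T_\eps/\cL\cV'_{K,\eps}$ has dimension $\iota$. Let $\pi$ be the projection onto it, and let $\mathbf e_1,\dots,\mathbf e_4$ be the standard basis of $\R^4$. The vectors
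\begin{equation}\label{vectors}
\pi\bigl(\cB\,(t/\eps)^j\mathbf e_i\bigr),\qquad j\geq N,\quad1\leq i\leq4,
\end{equation}
form a bounded set. They span the quotient by Lemma \ref{span}, since $T_\eps=\cL\cV'_{K,\eps}+\cV_{N,\eps}$. Choose $\iota$ of them whose determinant has modulus at least half the supremum over all choices. Let $\Sigma$ be the set of their indices $(i,j)$, and $\R^\Sigma$ the span of the corresponding monomials. By Cramer's rule, every vector \eqref{vectors} is a combination of the chosen ones with coefficients of modulus at most $2$. Our norm is an $\ell^1$ norm. Hence for every $e_1=O(t^N)$ of finite norm there is a unique $e\in\R^\Sigma$ with $\pi\cB e=\pi\cB e_1$, and
\begin{equation}\label{Auer}
\|e\|\leq\mathrm{const}\cdot\|e_1\| .
\end{equation}

Let $g\in\cV_{N,\eps}$ have zero components in the first two equations, and let $g_\beta$ be its last component. Let $Y_1$ have the single nonzero component $\beta=(t\partial_t-m+1)^{-1}g_\beta$. Then $g-\cL Y_1$ has nonzero components only in the third equation. So $g-\cL Y_1=\cB e_1$, with $e_1=O(t^N)$ and $\|e_1\|\leq\mathrm{const}\cdot\|g\|$. By \eqref{Auer} and Lemma \ref{key}(c), we obtain a linear map $\mathcal S\colon g\mapsto(Y,e)\in\cV'_{K,\eps}\times\R^\Sigma$ with
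\[
\cL Y+\cB e=g,\qquad\|Y\|+\|e\|\leq\mathrm{const}\cdot\eps^{-a}\|g\| .
\]

Consider the ball $\|Y\|+\|e\|\leq\eps^K$ in $\cV_{K,\eps}\times\R^\Sigma$. On it, $\cG$ takes values in the domain of $\mathcal S$, has norm $O(\eps^{2K})$, and has Lipschitz constant $O(\eps^K)$. Since $K>a$, the map $\mathcal S\circ\cG$ is a contraction of the ball for small $\eps$. Its fixed point is a convergent solution of $\cP(h,Y,c^0+e)=0$. Proposition \ref{red} completes the proof.
\end{proof}

\begin{corollary}\label{approx}
Let $h$ be convergent, and let $\widehat H\colon M_{h^0}\to M_h$ be a normalized formal map with polynomial $c_{h^0}$. Let $\iota$ and $s$ be the numbers attached to $h^0$. Then $\widehat H$ and $h^0$ have Gevrey order $s$. There is a biholomorphism $M_{h^*}\to M_h$, agreeing with $\widehat H$ to any prescribed order, such that $c_{h^*}-c_{h^0}$ has at most $\iota$ terms.
\end{corollary}

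\begin{proof}
Take $K$ large, so that $c^0=c_{h^0}$. Truncating the Cauchy data of $\widehat H$ at a high order gives a biholomorphism $H_1\colon M_{h_1}\to M_h$ such that $h_1\in\cH_N(h^0)$ and $H_1^{-1}\circ\widehat H$ has order $\geq K$. Apply Theorem \ref{T2}(i) and (ii) to $h_1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Fuchs}]
Put $n=m-1$. By \eqref{hF} and the hypotheses, $\ord A\geq n$, both $C$ and $Q$ have order $\geq2n$, and there is an integer $j$ with
\[
2n-\ord B\leq j\leq\min(\ord B-n,\ \ord S-2n).
\]
Substitute $p=t^{-j}\tilde p$ in the homogeneous equations \eqref{lin}, and divide them by $t^n$, $t^{2n-j}$ and $t^{2n}$, respectively. Together with \eqref{beta} they become a system in $t\partial_t$ with power series coefficients, which can be solved for the highest derivatives. The singularity is thus regular, so $s=0$ and Corollary \ref{approx} applies.
\end{proof}

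\section{Optimality}

For a polynomial $e\in\R[t]^4$, let $P_e$ be the real polynomial in $(z,\bar z,u)$ which adds $e$ to $c_h$ and changes no other coefficient function of $h$.

\subsection{The Gevrey order}

\begin{proof}[Proof of Theorem \ref{T2}(iii)]
By Proposition \ref{red} it suffices to treat $\widehat h$. Put $n=2N+1$. For $s'<s$ and $C_0>0$, let $\mathcal K(C_0,s')$ be the set of $h\in\cH_{N,\delta}$ for which the coefficients of $u^j$ in $\widehat h_{n-1,2}$ and $\widehat h_{n2}$ are bounded by $C_0^{j+1}j!^{s'}$ for all $j$. These sets are closed. Countably many of them cover all $h$ for which $\widehat h$ has a Gevrey order less than $s$.

\emph{Step I: propagation along lines.} Suppose that a real line $\mu\mapsto h_\mu$ in $\cH_{N,\delta}$ meets some $\mathcal K(C_0,s')$ in a set containing an interval $I$. Let $\mu_0\in\R$. By Lemma \ref{key}(b), the coefficients in question extend holomorphically to a complex neighborhood of a segment containing $I$ and $\mu_0$. They are bounded there by $C_1^{j+1}j!^s$. The two constants theorem bounds them, on a complex neighborhood of $\mu_0$, by $C_2^{j+1}j!^{s''}$ for some $s''<s$.

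\emph{Step II: a polynomial example.} Let $h^1$ be the truncation of $h^0$ to $k,l,j<N$, plus $2\re(z^n\bar z^2)$. Then $c_{h^1}=c^0$. Put $\cL=\cL_{h^1}$, and take $Y^\sharp$ as in \eqref{Ramis}. After subtracting a polynomial we may assume $Y^\sharp\in\cV_N$. By Lemma \ref{span}, after subtracting a convergent series we may further assume that $\cL Y^\sharp=\cB e$ for some $e\in t^N\R[t]^4$.

Consider the line $h_\mu=h^1+\mu P_e$, and let $Y_\mu$ be the solution from Theorem \ref{T2}(i). Thus $Y_0=0$. Differentiate the identities $\cP(h_\mu,0,c^0+\mu e)=0$ and $\cP(h_\mu,Y_\mu,c^0)=0$ at $\mu=0$. This gives $\cL\dot Y=\cB e$, so $\dot Y=Y^\sharp$. By \eqref{high}, the derivatives of $\widehat h_{n-1,2}$ and $\widehat h_{n2}$ at $\mu=0$ are
\[
np\qquad\text{and}\qquad n\sigma+(n-2)i\theta ,
\]
where $p,\sigma,\theta$ are components of $Y^\sharp$. If both had a Gevrey order $s''<s$, then so would $Y^\sharp$: its components $p_1,\sigma_1$ are derivatives, and $\beta$ satisfies \eqref{beta}. This is false. By Step I, no $\mathcal K(C_0,s')$ contains an interval of the line. By Baire's theorem, some polynomial $h^2$ on the line lies in none of these sets.

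\emph{Step III: genericity.} If some $\mathcal K(C_0,s')$ had an interior point, Step I for the line through this point and $h^2$ would give a contradiction. So all these sets are nowhere dense.
\end{proof}

\subsection{The number of terms}

\begin{lemma}\label{Sard}
Let $X,T\subset\cV_1$ be subspaces containing some $\cV_k$. Let $\cC$ be a finite-dimensional affine space of polynomials $c$ with $c(0)=c^0(0)$. Assume that $\cP$ maps $\cH_N(h^0)\times X\times\cC$ into $T$, and that at each convergent zero the derivative $\partial_{(Y,c)}\cP$, acting on formal series, is onto $T$. If
\[
\dim\cC+\codim T-\codim X<7(m-1),
\]
then for generic $h$ there is no convergent zero $(Y,c)\in X\times\cC$.
\end{lemma}

\begin{proof}
Fix a convergent zero $(h,Y,c)$ with $h\in\cH_{N,\delta}$. For small $\eps$, $\cP$ is an analytic map from a neighborhood of this point in $\cH_{N,\delta}\times X'_\eps\times\cC$ to $T_\eps$. By \eqref{index}, $\mathcal D=\partial_{(Y,c)}\cP$ is Fredholm of negative index. We claim that the full derivative of $\cP$ is onto when $\eps$ is small.

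Let $H\colon M_{h^*}\to M_h$ be the map given by $Y$, and let $e\in t^{N'}\R[t]^4$. The Cauchy data of $H^{-1}$ define a normalized map $M_{h_\mu}\to M_{h^*+\mu P_e}$. Its inverse gives a convergent family with $\cP(h_\mu,Y_\mu,c+\mu e)=0$. Differentiating at $\mu=0$, we get
\begin{equation}\label{trans}
\partial_c\cP\,e=-\partial_h\cP\,\dot h-\partial_Y\cP\,\dot Y .
\end{equation}
Here $\dot h$ and $\dot Y$ are convergent. Fix $N'$ so large that $\dot h$ is always tangent to $\cH_N(h^0)$, $\dot Y\in X$, and $\cV_{N'}\subset X\cap T$.

Fix a small radius $\eps_0$. By formal surjectivity and Lemma \ref{span}, finitely many vectors \eqref{trans} span $T_{\eps_0}$ modulo the image of $\mathcal D$. They do so at every smaller radius $\eps$ too, since the resulting subspace is closed and contains the dense subspace $T_{\eps_0}$. For $\eps$ small enough, the corresponding $\dot Y$ lie in $X'_\eps$, and replacing each $\dot h$ by a Taylor polynomial of high degree changes $\partial_h\cP\,\dot h$ arbitrarily little in $T_\eps$. The modified vectors still span the cokernel of $\mathcal D$. This proves the claim.

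Near our point the zero set is therefore a Banach manifold, and its projection to $\cH_{N,\delta}$ is Fredholm of the same negative index. By the Sard--Smale theorem \cite{Sm}, a smooth Fredholm map of negative index on a separable Banach manifold has meagre image. The convergent zeros form a countable union of separable metric spaces, one for each radius $1/j$. So countably many of these neighborhoods cover them.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}(iv)]
There are countably many sets $\Sigma$ of fewer than $\iota$ monomials, so we may fix one. Let $X=\cV_K$, let $T$ be as in Lemma \ref{key}, and put
\[
\cC=c^0+\{e\in\R^\Sigma:\ e=O(t^K),\ \cB e\in T\}.
\]
By Proposition \ref{red} and \eqref{Taylor}, any map of order $\geq K$ with $c_{h^*}-c^0\in\R^\Sigma$ has $c_{h^*}\in\cC$. By \eqref{Taylor} again, $\cP$ takes values in $T$. At a convergent zero we have $\partial_Y\cP=\cL_{h^0}+O(t^K)$, and this operator is onto $T$ by Lemma \ref{key}(a). Since $\codim T-\codim X=7(m-1)-\iota$, Lemma \ref{Sard} applies.
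\end{proof}

\section{Non-resonant and resonant hypersurfaces}

\subsection{The non-resonant case}
Let $m\geq2$, so that $D$ raises orders. The leading part of \eqref{lin} is the linear map $E=(E_1,E_2,E_3)$ of $(p,\sigma,\theta)\in\C\times\R^2$ given by
\begin{gather*}
E_1=2A\sigma+6\re(Bp),\qquad E_2=(3C-4A^2)\bar p+4Qp+B(3\sigma+i\theta),\\
E_3=4C\sigma+8\re\bigl((S-AB)p\bigr),
\end{gather*}
with coefficients evaluated at $t=0$. A hypersurface is \emph{non-resonant} if $E$ is invertible and so is the map $(p,\theta)\mapsto(E_1,E_2)$ at $\sigma=0$. This is \cite[Definition 6.1]{EKL}. Indeed, by \cite[Proposition 7.2]{EKL}, the $4\times4$ matrix in that definition sends $(2\sigma,i\bar p,p,\sigma+i\theta)$ to $(-2iE_1,-6iE_2,-2\bar E_2,16AE_1-6E_3)$.

\begin{proof}[Proof of Theorem \ref{T1}]
Write $\cL_{h^0}Y=0$, for a non-resonant $h^0$, in the form $DY=\widetilde{\mathcal A}(t)Y$. The row and the column of $\widetilde{\mathcal A}(0)$ corresponding to $\beta$ vanish. The kernel of the remaining $7\times7$ block is given by $p_1=\sigma_1=0$ and $E=0$, so this block is invertible. Hence seven slopes equal $m-1$. The eighth is $0$, since $\iota\leq7(m-1)$ by Lemma \ref{key}(a). Thus
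\[
\iota=7(m-1),\qquad s=1/(m-1),
\]
and Corollary \ref{approx} gives (i) and (ii).

In (iii), uniqueness shows that $\widehat H_0$ is the map of Theorem \ref{T2}(i). So Theorem \ref{T2}(iii) gives the statement on Gevrey orders. For the number of conditions, fix a finite set $\Sigma$ of nonconstant monomials and take
\[
X=\{Y\in\cV_1:\ \beta_{m-1}=0\},\qquad T=\cV_1,\qquad\cC=c^0+\R\,t^{m-1}\mathbf e_4+\R^\Sigma .
\]
Here $\beta_{m-1}=\tau(H)$ is the coefficient of $t^{m-1}$ in $\beta$. At any zero, $\partial_{(Y,c)}\cP$ preserves the filtration by order. The kernel of the induced map in degree $k$ is given by
\[
p_1=\sigma_1=0,\qquad E(p,\sigma,\theta)=e,\qquad(k+1-m)\beta=2\sigma .
\]
For $k\neq m-1$ and $e=0$ this kernel is trivial. For $k=m-1$, $\beta=0$ and $e\in\R\mathbf e_4$ it is trivial too, by the second non-resonance condition. In each case there are eight unknowns and eight equations. So $\partial_{(Y,c)}\cP$ is formally onto, and Lemma \ref{Sard} applies when $|\Sigma|<7(m-1)$. With $X=\cV_1$, that is, with $\tau$ free, it applies when $|\Sigma|<7(m-1)-1$.
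\end{proof}

\subsection{The general case}

\begin{proof}[Proof of Theorem \ref{T3}]
Put $d=7(m-1)$ and $U_k=t^k\R[[t]]^4$. Eliminating $\sigma$ by \eqref{beta}, regard \eqref{lin} as an operator $L$ on the Cauchy data. It has the form $\sum_{j\geq0}t^jL_j(t\partial_t)$, and the four columns of each $L_j$ have degrees at most $2,2,1,3$. If $e\in U_k$ and $\cB e\in\cL_h\cV_k$, then $e\in LU_k$. So, by Lemma \ref{key}(a), $LU_k$ has codimension at most $d$ in $U_k$ for large $k$.

Let $\kappa(k,j)$ be the corank of $L$ on $U_k/U_{k+j}$. The matrix of this map is polynomial in $k$. Its generic corank $\kappa(j)$ satisfies $\kappa(j)\leq\kappa(k,j)$ and $\kappa(j)\leq d$. A nonzero minor of maximal size has degree at most $8j$, and it vanishes at $k$ to order at least $\kappa(k,j)-\kappa(j)$. Therefore
\begin{equation}\label{drop}
\sum_{k\geq1}\bigl(\kappa(k,j)-\kappa(j)\bigr)\leq8j .
\end{equation}
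Let $G(k,j)\subset\R^4$ be the space of coefficients of $t^{k+j}$ in elements of $LU_k\cap U_{k+j}$. Its codimension is $\kappa(k,j+1)-\kappa(k,j)$. Since $G(k+1,j)\subset G(k,j+1)$, the increments $\kappa(j+1)-\kappa(j)$ are nonincreasing in $j$. Their sum is at most $d$, so $\kappa(d+1)=\kappa(d)$. Now \eqref{drop} gives
\[
\sum_{k\geq1}\codim G(k,d)\leq8(d+1).
\]

Let $k>d$. A map with data $y\in U_k$ changes $c_h$ by $Ly$ modulo $U_{2k}\subset U_{k+d+1}$. It does not change $L_0,\dots,L_d$, and so it preserves all the spaces $G(\cdot,d)$. For $k=d+1,d+2,\dots$ in turn, we can thus move the coefficient of $t^{k+d}$ in $c_h$ into a coordinate subspace complementary to $G(k,d)$, using polynomial data and keeping the lower coefficients fixed. In the limit we obtain a formal map $M_{h^0}\to M_h$ for which $c_{h^0}$ has at most $8d+8(d+1)$ nonconstant terms. Corollary \ref{approx} adds at most $d$ terms. The total is $17d+8=119(m-1)+8$.
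\end{proof}

\section{A convergent normal form for generic jets}

\begin{lemma}\label{Tresse}
For convergent $h$ there are analytic functions $q_1,q_2$ of $\xi=(p,x)$ such that every normalized map $M_{h^*}\to M_h$ satisfies
\[
h^*_{24}=\lambda\bar\lambda^3q_1(\xi),\qquad h^*_{24}h^*_{26}-(h^*_{25})^2=\lambda^2\bar\lambda^8q_2(\xi).
\]
\end{lemma}

\begin{proof}
By truncation of the Cauchy data it suffices to consider convergent maps. The Segre varieties of the Levi-nondegenerate hypersurface $r=0$ solve an equation $W_{zz}=\Phi(z,W,W_z;x)$ with holomorphic $\Phi$. Expand $\Phi$ at the point $Z$ in its third argument, about the slope of $\mathbf v$, and call the coefficients $\Phi_l(\xi)$. The corresponding expansion for the source, at the origin, is $\Phi^*(\zeta)=4i\sum_lh^*_{2l}(t)(\zeta/2i)^l$.

The map $H_t$ carries one equation into the other. By \eqref{nu}, its Jacobian at the origin is $\lambda\nu/(2ir_W)=\lambda^2\bar\lambda\ell_1$, where $\ell_1=\ell/(2ir_W)$ depends only on $\xi$. The transformation rule for second order ODEs gives, modulo cubic polynomials in $\zeta$,
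\[
\Phi^*(\zeta)\equiv\lambda\sum_{l\geq4}(\bar\lambda\ell_1)^{l-1}\Phi_l(\xi)\,\zeta^l\,(1+\chi\zeta)^{3-l},\qquad\chi=Dp/\lambda .
\]
The coefficients of $\zeta^4,\zeta^5,\zeta^6$ in $\sum_{l\geq4}a_l\zeta^l(1+\chi\zeta)^{3-l}$ are $a_4$, $a_5-\chi a_4$ and $a_6-2\chi a_5+\chi^2a_4$. Their Hankel determinant equals $a_4a_6-a_5^2$. The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
Assume $q_1(0)=h_{24}(0)\neq0$. Put
\[
\psi=\log\bigl(q_1/q_1(0)\bigr),\qquad I=q_2\exp\bigl(-\tfrac52\re\psi-3i\im\psi\bigr).
\]
Assume also that $p\mapsto I(p,0)$ has nonzero real Jacobian at $0$. By \eqref{high} for $l=4,5,6$, these two assumptions define a Zariski open set of $9$-jets of $h(z,\bar z,0)$. It is nonempty, since $I=7\bar p+O(|p|^2)$ for $h=z\bar z+2\re(z^4\bar z^2+z^7\bar z^2)$.

By Lemma \ref{Tresse}, the conditions \eqref{Hankel} are equivalent to
\[
I(\xi)=I(0),\qquad\sigma=\tfrac12\log\omega-\tfrac14\re\psi,\qquad\theta=\tfrac12\im\psi .
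\]
The first equation makes $p$ an analytic function of $x$, so that $Dp=\frac12\rho x^m\,dp/dx$. Recall that $\nu$ is linear in $(Dp,\rho)$. Hence \eqref{nu} becomes $\rho=\omega(t)\rho_0(x)$, with $\rho_0$ real-analytic and $\rho_0(0)=1$. It remains to solve
\[
t\partial_t\beta=(1+\beta)^m\,\omega(t)\,\rho_0\bigl(t(1+\beta)\bigr)-1-\beta .
\]
This is a Briot--Bouquet equation with exponent $m-1$, so its formal solutions converge. The recursion determines $\beta_k$ for every $k\neq m-1$. If $m\geq2$, then in degree $m-1$ it determines $\varkappa$ and leaves $\beta_{m-1}=\tau$ free. This proves existence, uniqueness and convergence.

Finally, let $\widehat H\colon M_{h'}\to M_h$ be a formal equivalence with $h'$ convergent. After a dilation it is normalized, and then $h'(z,\bar z,0)=h(z,\bar z,0)$. So there is a convergent normalized map $H'\colon M_{h^*}\to M_{h'}$ with \eqref{Hankel}. By what we have proved, $\widehat H\circ H'$ converges. Hence so does $\widehat H$.
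\end{proof}

\end{document}
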